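\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\Complex}{\mathbb{C}}
\newcommand{\Field}{\mathbb{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\setS}{\mathcal{S}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\sln}{\mathfrak{sl}_{n}}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Necessary and sufficient conditions for synchronization under arbitrarily weak coupling in arrays of time-varying and chaotic systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
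Arrays of identical, output-coupled, time-varying linear systems are considered with no stability assumption on the individual system. For a uniformly detectable system it is proved that one bounded gain synchronizes all connected directed arrays, however weakly coupled, if and only if no solution of the system grows exponentially. The gain is explicit. For a uniformly observable system, all finite sets of arrays can be synchronized by arbitrarily small gains if and only if Izobov's minimal exponent is nonpositive. When the coefficients are generated by an ergodic flow, this exponent is the mean of the Lyapunov exponents on the top bundle of the finest dominated splitting, and the criterion extends to countable sets of arrays. As a result, some exponentially unstable systems are synchronized by a single bounded gain on an open and dense set of interconnections of every size. It also follows that, in the sense of transverse Lyapunov exponents, an observable dissipative chaotic oscillator with no dominated splitting has neither a coupling threshold nor a limit on array size.
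\end{abstract}

\section{Introduction}

How weak can the coupling be in an array that synchronizes? The customary answer is that it must overcome the instability of the individual system. Strong enough coupling is sufficient under mild hypotheses \cite{wu95,tuna08}. For chaotic oscillators the master stability function of Pecora and Carroll \cite{pecora98} is positive at the origin, and the familiar couplings exhibit a threshold and often a largest synchronizable array \cite{heagy95}. The threshold can be lowered by varying the network in time \cite{zhang21}, and the average coupling can be reduced considerably by letting it depend on the state \cite{nazerian24}. These works do not decide for which systems the threshold can be removed altogether. The question matters for large arrays, since long paths and rings have Laplacian eigenvalues arbitrarily close to zero.

For time-invariant linear systems much is known. A detectable, neutrally stable system admits a constant gain that works for every connected graph, and this can fail in the presence of Jordan blocks on the imaginary axis \cite{tuna09}. Such blocks can be handled by exchanging controller states \cite{scardovi09} or by using information about the graph spectrum \cite{seo09}. The time-varying problem was formulated by Tuna \cite{tuna10}, whose paper is our starting point. He assumes that the state transition matrix is bounded in both directions of time, and obtains sufficient conditions on the observability grammian. The assumption excludes a double integrator as well as the variational equation of any chaotic system.

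Here we drop that assumption and obtain exact conditions. There turn out to be two different answers, depending on whether the gain has to work for a continuum of coupling strengths. Let $\chi(A)$ be the largest Lyapunov exponent of $\dot x=A(t)x$, and let $y=C(t)x$ be the output.
\begin{itemize}
\item A uniformly detectable pair $(C,A)$ is synchronizable with respect to all connected interconnections if and only if $\chi(A)\leq0$ (Theorem~\ref{thm:all}). The coefficients need only be bounded and measurable.
\item A uniformly observable pair can be synchronized on every finite set of connected interconnections by arbitrarily small gains if and only if $\chi_{\min}(A)\leq0$ (Theorem~\ref{thm:finite}). Here $\chi_{\min}$ is the minimal exponent of Izobov \cite{izobov77,izobov78}. The condition involves neither the graphs nor the output.
\item For coefficients generated by an ergodic flow, $\chi_{\min}$ equals an explicit average $\bar\chi$ of Lyapunov exponents. Every countable set of connected interconnections can be synchronized by one bounded gain if and only if $\bar\chi\leq0$ (Theorems~\ref{thm:rate} and~\ref{thm:countable}). The same inequality decides whether a chaotic oscillator can be synchronized locally by arbitrarily weak smooth coupling (Corollary~\ref{cor:chaos}).
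\end{itemize}
It can happen that $\bar\chi<0<\chi$. This is the case, for example, for a forced damped oscillator on a chaotic set that contains a homoclinic tangency. One bounded gain then synchronizes all connected arrays of the linearized system that have rational weights, whereas no bounded gain does so for all real weights.

Several ingredients are borrowed. The Kronecker product Lyapunov function follows \cite{tuna10}, and log-determinant estimates are familiar from least squares \cite{lai82}. The use of subharmonicity goes back to Herman \cite{herman83}. Generating powers of a parameter by commutators is an idea from ensemble control \cite{li09}. The mechanism that lowers Lyapunov exponents in the absence of domination is that of Ma\~n\'e, Bochi and Viana \cite{bochi02,bochi05}, and it rests on rotations of the kind introduced by Millionshchikov \cite{mill69}. The identity $\chi_{\min}=\bar\chi$ should be credited to that theory, and our Baire category argument follows Arbieto and Bochi \cite{arbieto03}. That theory perturbs a single system freely. In an array, one real gain acts through the output on many modes at once, multiplied in each by a different complex number. The two main new tools are Theorem~\ref{thm:assign}, which overcomes this restriction exactly, and the Riccati estimate of Lemma~\ref{lem:decay}.

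Sections~\ref{sec:notation} and~\ref{sec:ps} fix notation and state the problem. Sections~\ref{sec:all}, \ref{sec:small} and~\ref{sec:ergodic} prove the three results above, in that order.

\section{Notation and definitions}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm and the induced matrix norm, $\|\cdot\|$ for the supremum norm of a function, and $\otimes$ for the Kronecker product. Singular values are $\sigma_1\geq\sigma_2\geq\cdots$, and $\wedge^j$ is the $j$th exterior power. The space of real $n\times n$ matrices with zero trace is $\sln$, and $[X,Y]:=XY-YX$. All functions are measurable, and differential relations hold almost everywhere.

For a bounded, real or complex, matrix function $A$ on $[0,\infty)$, let $\Phi_A(t,s)$ be the transition matrix of $\dot x=A(t)x$. Define
\[
\chi(A):=\limsup_{t\to\infty}\frac1t\log|\Phi_A(t,0)|\,,\qquad
\chi_{\min}(A):=\lim_{\delta\to0^+}\ \inf_{\|B\|\leq\delta}\chi(A+B)\,,
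\]
where in the second formula $A$ and $B$ are real functions of time.

An {\em interconnection} is a matrix $\Gamma=[\gamma_{ij}]\in\Real^{p\times p}$, $p\geq2$, with nonnegative off-diagonal entries and zero row sums. Its graph has an edge from $i$ to $j$ when $\gamma_{ij}>0$. It is {\em connected} if some node can be reached from all others. The set of connected interconnections of all sizes is $\G_{>0}$. Let $\one$ be the vector of ones. For $\Gamma\in\G_{>0}$ there is a unique $r$ with $r^T\Gamma=0$ and $r^T\one=1$. We denote by $M_\Gamma$ a matrix representing the restriction of $\Gamma$ to the invariant hyperplane $\{v:r^Tv=0\}$. It is Hurwitz, and its eigenvalues are the nonzero eigenvalues of $\Gamma$.

\section{Problem statement}\label{sec:ps}

Throughout the paper $A(t)\in\Real^{n\times n}$ and $C(t)\in\Real^{m\times n}$ satisfy $\|A\|\leq a$ and $\|C\|\leq c$, with $c\geq1$. A {\em gain} is a bounded function $L(t)\in\Real^{n\times m}$. The array is
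\begin{equation}\label{eqn:array}
\dot x_i=A(t)x_i+L(t)\sum_{j\neq i}\gamma_{ij}(y_j-y_i)\,,\qquad y_i=C(t)x_i\,,\qquad i=1,\ldots,p\,.
\end{equation}

\begin{definition}[Synchronizability \cite{tuna09,tuna10}]
The pair $(C,A)$ is {\em synchronizable with respect to} $\setS\subset\G_{>0}$ if there is one gain $L$ such that, for every $\Gamma\in\setS$, every solution of \eqref{eqn:array} satisfies $x_i(t)-x_j(t)\to0$ for all $i,j$.
\end{definition}

The weighted mean $\bar x=\sum_ir_ix_i$ solves $\dot{\bar x}=A\bar x$. In suitable coordinates the deviations $x_i-\bar x$ obey
\begin{equation}\label{eqn:error}
\dot\ee=(I\otimes A+M\otimes LC)\,\ee
\end{equation}
with $M=M_\Gamma$. Synchronization means $\ee(t)\to0$. Let $\chi(\Gamma,L)$ be the largest Lyapunov exponent of \eqref{eqn:error}, so that synchronization is exponential when $\chi(\Gamma,L)<0$. Restricting to an eigenvector of $M_\Gamma$ gives
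\begin{equation}\label{eqn:mode}
\chi(\Gamma,L)\geq\chi(A-\lambda LC)\quad\text{for every eigenvalue $\lambda$ of $-M_\Gamma$}\,.
\end{equation}

\begin{definition}\label{def:obs}
The pair $(C,A)$ is {\em uniformly detectable} if there is a gain $K$ for which $\dot x=(A-KC)x$ is uniformly exponentially stable. It is {\em uniformly observable} if there are $\varepsilon_{\rm o},T>0$ such that, for all $s\geq0$,
\[
W_{\rm o}(s,s+T):=\int_s^{s+T}\Phi_A^T(t,s)C^T(t)C(t)\Phi_A(t,s)\,dt\geq\varepsilon_{\rm o}I\,.
\]
\end{definition}

Our aim is to determine which of these pairs can be synchronized when the coupling has no positive lower bound.

\section{Synchronization over all connected interconnections}\label{sec:all}

\subsection{A normalized Riccati equation}

Given a bounded positive function $\varepsilon$, define
\begin{equation}\label{eqn:riccati}
\dot P=AP+PA^T-\varepsilon(t)\frac{PC^TCP}{\tr P}\,,\quad P(0)=I\,,\qquad L:=\frac{PC^T}{\tr P}\,.
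\end{equation}
As long as $P>0$ we have $|L|\leq c$ and $\dot P=(A-\frac\varepsilon2LC)P+P(A-\frac\varepsilon2LC)^T$. Hence $P$ exists and is positive definite for all $t$, and $\|L\|\leq c$.

\begin{lemma}\label{lem:V}
Let $\vartheta>0$ be such that $M_\Gamma+\vartheta I$ is Hurwitz, and suppose $\varepsilon(t)\leq2\vartheta$ for large $t$. Under the gain \eqref{eqn:riccati}, every solution of \eqref{eqn:error} satisfies $|\ee(t)|^2=O(\tr P(t))$.
\end{lemma}

\begin{proof}
Take $\Omega>0$ with $M^T\Omega+\Omega M+2\vartheta\Omega\leq0$ and put $V:=\ee^T(\Omega\otimes P^{-1})\ee$. We have
\[
\frac{d}{dt}P^{-1}=-P^{-1}A-A^TP^{-1}+\varepsilon\frac{C^TC}{\tr P}\,,\qquad P^{-1}LC=\frac{C^TC}{\tr P}\,.
\]
Thus $\dot V=\ee^T\big((M^T\Omega+\Omega M+\varepsilon\Omega)\otimes C^TC\big)\ee/\tr P\leq0$ for large $t$. So $V$ is bounded, and $|\ee|^2\leq|\Omega^{-1}|\,V\tr P$.
\end{proof}

We therefore need $P\to0$ for small $\varepsilon$. The difficulty is that $\chi(A)\leq0$ permits arbitrarily long bursts of exponential growth, which a small correction cannot oppose while they last. The next lemma shows that enough damping has always been accumulated beforehand.

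\begin{lemma}\label{lem:decay}
Let $(C,A)$ be uniformly detectable. There are $c_0,c_1>0$, depending only on the pair, with the following property. If $\varepsilon$ is nonincreasing, and the numbers $t,\rho$ satisfy
\[
1\leq\rho<c_0\,t\,e^{-c_1/\varepsilon(t)}\qquad\text{and}\qquad\max_{0\leq s\leq t}|\Phi_A(s,0)|^2\leq e^{\rho}\,,
\]
then $\tr P(t)<e^{-\rho}$.
\end{lemma}

\begin{proof}
Let $K$ be as in Definition~\ref{def:obs} and $H(s):=\int_s^\infty\Phi_{A-KC}^T(\tau,s)\Phi_{A-KC}(\tau,s)\,d\tau$. Then $h_1I\leq H\leq h_2I$ for positive constants $h_1,h_2$, and
\[
\dot H+A^TH+HA=-I+HKC+C^TK^TH\leq-\tfrac12I+2\|HK\|^2C^TC\,.
\]
Put $\omega:=\tr(CPC^T)/\tr P$. Since $\dot P\leq AP+PA^T$, there are $\alpha,\beta>0$, depending only on the pair, with $\frac{d}{ds}\log\tr(HP)\leq-\alpha+\beta\omega$. With $\kappa:=\log(h_2/h_1)$ this gives
\begin{equation}\label{eqn:detect}
\log\tr P(t)-\log\tr P(s)\leq\kappa-\alpha(t-s)+\beta\int_s^t\omega\,,\qquad0\leq s\leq t\,.
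\end{equation}

Suppose that $\rho\geq1$, that the bound on $\Phi_A$ holds, and that $\tr P(t)\geq e^{-\rho}$. On $[0,t]$ write $\Phi=\Phi_A(s,0)$ and define
\[
R:=\Phi^{-1}P\Phi^{-T}\,,\quad Q:=\frac{\Phi^TC^TC\Phi}{\tr P}\,,\quad
\theta(s):=2\rho+\kappa+\log(nc^2)+\beta\int_s^t\omega\,.
\]
Then $\dot R=-\varepsilon RQR$, $0<R\leq I$, $\tr(QR)=\omega$, $\dot\theta=-\beta\omega$ and $\theta\geq2$. Inequality \eqref{eqn:detect} yields
\begin{equation}\label{eqn:theta}
e^{-\theta(s)}\tr Q(s)\leq e^{-\alpha(t-s)}\,,\qquad\theta(0)\geq\alpha t\,.
\end{equation}
Also $\theta(t)\leq\kappa_1\rho$, where $\kappa_1:=2+\kappa+\log(nc^2)$. Consider
\[
F:=-\frac1\theta\log\det S\,,\qquad S:=R+e^{-\theta}(I-R)\,.
\]
Since $e^{-\theta}I\leq S\leq I$, we have $0\leq F\leq n$.

For $0<x\leq1$ the function $\theta\mapsto-\log(x+(1-x)e^{-\theta})$ is concave and vanishes at zero, so its quotient by $\theta$ is nonincreasing. As $\dot\theta\leq0$, the variation of $\theta$ makes a nonnegative contribution to $\dot F$. Hence
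\[
\dot F\geq\frac{(1-e^{-\theta})\varepsilon(s)}{\theta}\tr(QRS^{-1}R)\geq\frac{\varepsilon(t)}{2\theta}\tr(QRS^{-1}R)\,.
\]
The matrices $R$ and $S$ commute, and $x^2/(x+e^{-\theta})\geq x-e^{-\theta}$. Therefore $RS^{-1}R\geq R-e^{-\theta}I$, and by \eqref{eqn:theta}
\[
\dot F\geq\frac{\varepsilon(t)}2\left(-\frac{\dot\theta}{\beta\theta}-e^{-\alpha(t-s)}\right).
\]
Integration over $[0,t]$ gives
\[
n\geq\frac{\varepsilon(t)}2\left(\frac1\beta\log\frac{\alpha t}{\kappa_1\rho}-\frac1\alpha\right).
\]
This says $\rho\geq c_0te^{-c_1/\varepsilon(t)}$ with $c_0:=\alpha e^{-\beta/\alpha}/\kappa_1$ and $c_1:=2n\beta$.
\end{proof}

\subsection{A negative result}

The exponent $\chi$ is not lower semicontinuous, so the next lemma cannot be obtained simply by letting the coupling tend to zero. Section~\ref{sec:ergodic} will show that it becomes false if ``almost every'' is replaced by ``an open and dense set of.''

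\begin{lemma}\label{lem:nec}
Let $L$ be a gain and $\lambda_0>0$. If $\chi(A-\lambda LC)\leq0$ for almost every $\lambda\in(0,\lambda_0)$, then $\chi(A)\leq0$.
\end{lemma}

\begin{proof}
By scaling $L$ we may take $\lambda_0=2$. Fix $s\in(0,1)$ and let
\[
u_t(\zeta):=t^{-1}\log\big|\Phi_{A-(s^2+\zeta^2)LC}(t,0)\big|\,,\qquad\zeta\in\Complex\,.
\]
The transition matrix is invertible and entire in $\zeta$, so $u_t$ is continuous and subharmonic. On the closed unit disc $u_t\leq b:=a+2c\|L\|$. Let $\nu_s$ be the harmonic measure of the upper half of the disc at the point $is$. Then
\[
t^{-1}\log|\Phi_A(t,0)|=u_t(is)\leq\int u_t\,d\nu_s\,.
\]
On the diameter $\nu_s$ is absolutely continuous and $\limsup_tu_t\leq0$ almost everywhere. The semicircle has measure $\frac4\pi\arctan s$. Fatou's lemma gives $\chi(A)\leq\frac{4b}\pi\arctan s$. Now let $s\to0$.
\end{proof}

\subsection{The exact condition}

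\begin{theorem}\label{thm:all}
A uniformly detectable pair $(C,A)$ is synchronizable with respect to $\G_{>0}$ if and only if $\chi(A)\leq0$. In that case the gain \eqref{eqn:riccati} has the following properties.
\begin{itemize}
\item[(a)] For any prescribed continuous function $\rho_0(t)=o(t)$, there is a function $\varepsilon$ such that $|\ee(t)|=o(e^{-\rho_0(t)})$ for all $\Gamma\in\G_{>0}$.
\item[(b)] For constant $\varepsilon$, synchronization is exponential for every $\Gamma$ such that $M_\Gamma+\frac\varepsilon2I$ is Hurwitz.
\end{itemize}
\end{theorem}

\begin{proof}
For two systems with $\gamma_{12}=\gamma_{21}=\lambda/2$ we have $M_\Gamma=-\lambda$. Necessity thus follows from Lemma~\ref{lem:nec}.

Suppose $\chi(A)\leq0$. The function
\[
\rho(t):=1+\sqrt t+2|\rho_0(t)|+2\max_{0\leq s\leq t}\log|\Phi_A(s,0)|
\]
is $o(t)$. Set
\[
\eta(t):=\sup_{s\geq\max\{t,1\}}\frac{\rho(s)}s\,,\qquad\varepsilon(t):=\big(\log(e+1/\eta(t))\big)^{-1/2}\,.
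\]
Both are nonincreasing and tend to zero, and $\eta(t)<c_0e^{-c_1/\varepsilon(t)}$ for large $t$. Lemma~\ref{lem:decay} gives $\tr P(t)<e^{-\rho(t)}$ for large $t$. Since $\varepsilon(t)\to0$, Lemma~\ref{lem:V} applies to every $\Gamma\in\G_{>0}$. This proves (a), and with it sufficiency. For (b) apply the two lemmas with $\rho=\frac12c_0te^{-c_1/\varepsilon}$ and $\vartheta=\varepsilon/2$.
\end{proof}

\begin{remark}
The asymptotically observable pairs of \cite{tuna10} need not be uniformly detectable, but \eqref{eqn:riccati} serves for them too. For those pairs $\Phi_A$ is bounded and $\sigma_n(W_{\rm o}(0,t))\to\infty$. The choice $\varepsilon=\tr P$ gives $P(t)=\Phi_A(t,0)(I+W_{\rm o}(0,t))^{-1}\Phi_A^T(t,0)\to0$, and Lemma~\ref{lem:V} applies.
\end{remark}

\section{Synchronization under small gain}\label{sec:small}

In this section we show that a small gain can impose a prescribed small perturbation exactly, on all modes of an array at once. We first solve an idealized problem in which the gain is impulsive and the matrix $M$ is replaced by a formal variable $z$.

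\subsection{An algebraic lemma}

A {\em $d$-jet} is a matrix power series of the form
\begin{equation}\label{eqn:jet}
\exp\Big(\tau zI+\sum_{j=1}^dz^jX_j\Big)\pmod{z^{d+1}}\,,\qquad\tau\in\Real\,,\quad X_j\in\sln\,.
\end{equation}
We use $(\tau,X_1,\ldots,X_d)$ as its coordinates. Equivalently, a $d$-jet is a real series $U$ modulo $z^{d+1}$ with $U(0)=I$ and $\det U\equiv e^{n\tau z}$ for some $\tau$. Thus the $d$-jets form a group.

A {\em schedule} of length $N$ is a list of row vectors $c_1,\ldots,c_{nN}$ obtained by concatenating $N$ bases of $\Real^{1\times n}$. A {\em word} on the schedule is a product
\[
\exp(zv_Kc_{j_K})\cdots\exp(zv_1c_{j_1})\,,\qquad j_1\leq\cdots\leq j_K\,,\quad v_i\in\Real^n\,.
\]
Every word defines a $d$-jet. A family of $d$-jets is {\em realized} on the schedule if its members are the jets of words having one fixed index sequence, with vectors $v_i$ that depend continuously on the member.

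\begin{lemma}\label{lem:word}
For each $d\geq1$ there is $N_d$, depending only on $n$ and $d$, such that the family of all $d$-jets is realized on every schedule of length $N_d$.
\end{lemma}

\begin{proof}
First consider a single row $c\neq0$. Let $cv=0$ and $cu=1$. Direct multiplication gives
\[
\exp(-izuc)\exp(bzvc)\exp(izuc)=I+bze^{iz}vc\,,\qquad i=0,\ldots,d-1\,,\quad b\in\Real\,,
\]
where $i$ is an integer index. We have $(vc)^2=0$, and by the Vandermonde determinant these $d$ exponentials $e^{iz}$ span the polynomials modulo $z^d$. Multiplying $d$ such words, we find that the one row $c$ realizes each family
\begin{equation}\label{eqn:elem}
I+tz^jvc\quad(t\in\Real)\,,\qquad\text{where } cv=0 \text{ and } 1\leq j\leq d\,.
\end{equation}

We proceed by induction on $d$. Every matrix can be written as $\sum_jv_jc_j$ over a basis, so $N_1=1$. Let $d\geq2$.

{\em Claim.} For every nonzero $\Psi\in\sln$, every schedule of length $N_{d-1}+3$ realizes a family $I+z^d(E+tD)$, $t\in\Real$, with $D,E\in\sln$ and $\tr(\Psi D)\neq0$.

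{\em Case 1:} Some row $c$ of the schedule is not a left eigenvector of $\Psi$. Choose $v$ with $cv=0$ and $c\Psi v\neq0$. Then \eqref{eqn:elem} gives the claim with $D=vc$ and $E=0$.

{\em Case 2:} All rows are left eigenvectors. Then $\Psi$ is diagonalizable over $\Real$ and has two distinct eigenvalues $\psi,\psi'$. Choose a row $h\neq0$ and a column $v\neq0$ with $h\Psi=\psi h$ and $\Psi v=\psi'v$. Put $Y:=vh$, so that $Y^2=0$. In each basis of the schedule, $h$ is a combination of the rows with eigenvalue $\psi$, and all these rows annihilate $v$. By \eqref{eqn:elem}, each basis therefore realizes $H_t:=I+tz^{d-1}Y$ modulo $z^{d+1}$.

Use the first basis for $H_t$, the second for a fixed word $U\equiv I+zY^T\pmod{z^2}$, and the third for $H_{-t}$. By induction the remaining bases carry a fixed word $U'$ with $U'U\equiv I\pmod{z^d}$. Write $U'U\equiv I+z^dE\pmod{z^{d+1}}$. This is a $d$-jet and $d\geq2$, so $\tr E=0$. Using $Y^2=0$ and $2d-1\geq d+1$, we get
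\[
U'H_{-t}UH_t=(U'U)(U^{-1}H_{-t}U)H_t\equiv I+z^d\big(E-t[Y,Y^T]\big)\pmod{z^{d+1}}\,.
\]
Moreover $\tr(\Psi[Y,Y^T])=\tr([\Psi,Y]Y^T)=(\psi'-\psi)\tr(YY^T)\neq0$. The claim is proved.

Apply the claim to $n^2-1$ consecutive schedules, each time choosing $\Psi$ so that $\tr(\Psi D)=0$ for all directions $D$ found earlier. The directions obtained form a basis of $\sln$. Coefficients of $z^d$ add under multiplication, so the family $I+z^dX$, $X\in\sln$, is realized.

Finally, $N_{d-1}$ preceding bases realize any $d$-jet modulo $z^d$. The discrepancy is a factor $I+z^dX$, where $X\in\sln$ depends continuously on the jet. Hence $N_d=N_{d-1}+(n^2-1)(N_{d-1}+3)$ suffices.
\end{proof}

\subsection{Assignment of the transition matrix}

\begin{theorem}\label{thm:assign}
Let $(C,A)$ be uniformly observable and let $q$ be a real polynomial of degree $d\geq1$. Put $T_*:=nN_dT$. For every $\ell>0$ there is $\delta>0$ with the following property. Given $s\geq0$, and $\tau\in\Real$, $X_1,\ldots,X_d\in\sln$ of norm at most $\delta$, there is a gain $L$ on $[s,s+T_*]$ with $\|L\|\leq\ell$ under which the transition matrix of \eqref{eqn:error} over that interval equals
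\begin{equation}\label{eqn:target}
\big(I\otimes\Phi_A(s+T_*,s)\big)\exp\Big(\tau M\otimes I+\sum_{j=1}^dM^j\otimes X_j\Big)
\end{equation}
for every complex square matrix $M$ with $q(M)=0$. The number $\delta$ depends on the pair only through $n,m,a,c,\varepsilon_{\rm o},T$.
\end{theorem}

\begin{proof}
Suppose not. After shifting time, there are pairs $(C_\nu,A_\nu)$, $\nu=1,2,\ldots$, with common constants, and targets whose coordinates tend to zero, such that the $\nu$th target cannot be attained for the $\nu$th pair on $[0,T_*]$.

Put $D_\nu(t):=C_\nu(t)\Phi_{A_\nu}(t,0)$ and consider gains $L(t)=\sigma\Phi_{A_\nu}(t,0)K(t)$ with $\sigma>0$. Let $U(z)=\sum_kz^kU_k$ be the value at time $T_*$ of the solution of $\dot U=zKD_\nu U$ that starts from $I$. The transition matrix of \eqref{eqn:error} is
\begin{equation}\label{eqn:series}
\big(I\otimes\Phi_{A_\nu}(T_*,0)\big)\sum_{k\geq0}\sigma^kM^k\otimes U_k\,.
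\end{equation}

{\em Step 1: a schedule.} For $j=1,\ldots,nN_d$, push Lebesgue measure on $[(j-1)T,jT]$ forward by each of the $m$ rows of $D_\nu$, and add the results. These measures on $\Real^{1\times n}$ have mass $mT$ and are supported in a common ball. By uniform observability their second moment matrices are at least $\varepsilon_{\rm o}e^{-2aT_*}I$. Along a subsequence they converge weakly for every $j$, and the support of each limit spans $\Real^{1\times n}$. We can therefore choose $c_j$ in the $j$th support, successively, so that $c_1,\ldots,c_{nN_d}$ is a schedule.

For each $\eta>0$ there is then $b(\eta)>0$ with the following property. For all large $\nu$ and every $j$, one of the rows of $D_\nu$ is within $\eta$ of $c_j$ on a set $E_{j,\nu}\subset[(j-1)T,jT]$ of measure at least $b(\eta)$.

{\em Step 2: approximate words.} Lemma~\ref{lem:word} gives words with vectors $v_i(y)$ whose $d$-jets have coordinates $y$. Let $y$ range over the closed unit ball of the coordinate space. Split $E_{j,\nu}$ into consecutive pieces of equal measure, one for each factor that uses $c_j$. On the piece of the $i$th factor, let the column of $K$ that multiplies the selected row be $v_i(y)$ divided by the measure of the piece. All other values of $K$ are zero.

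The transition matrix over that piece has the same Taylor coefficients through degree $d$ as $\exp(zv_i(y)c_j)$, up to an error $O(\eta)$ that is uniform in $y$ and $\nu$. Fix $\eta$ so small that the coordinates of the $d$-jet of $U$ are within $1/4$ of $y$. The function $K$ is now bounded uniformly in $y$ and in large $\nu$, and it depends continuously on $y$.

{\em Step 3: exact correction.} On a disc independent of $y$ and $\nu$ we have $|U(z)-I|\leq1/2$. By Liouville's formula, $\log U(z)=\tau'zI+\sum_{k\geq1}z^kX'_k$ there, with $X'_k\in\sln$. Cauchy's estimate gives a uniform geometric bound on $|X'_k|$. For $k>d$ write $z^k\equiv\sum_{j=1}^dq_{kj}z^j$ modulo $zq(z)$. The real numbers $q_{kj}$ also grow at most geometrically. For small $\sigma$, then, \eqref{eqn:series} has the form \eqref{eqn:target} with
\[
\frac\tau\sigma=\tau'\,,\qquad\frac{X_j}{\sigma^j}=X'_j+\sum_{k>d}\sigma^{k-j}q_{kj}X'_k=X'_j+O(\sigma)\,.
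\]
Fix $\sigma$, independent of $\nu$, so small that $\|L\|\leq\ell$ and that the continuous map $y\mapsto(\tau/\sigma,X_1/\sigma,\ldots,X_d/\sigma^d)$ is within $1/2$ of the identity on the unit ball. By Brouwer's fixed point theorem its image contains the ball of radius $1/2$. So the $\nu$th target is attained for large $\nu$, a contradiction.
\end{proof}

\subsection{Finite sets of interconnections}

\begin{theorem}\label{thm:finite}
Let $(C,A)$ be uniformly observable. For every finite $\setS\subset\G_{>0}$ and every $\ell>0$ there is a gain with $\|L\|\leq\ell$ such that
\[
\chi(\Gamma,L)<\chi_{\min}(A)\quad\text{for all }\Gamma\in\setS\,.
\]
Consequently, every finite subset of $\G_{>0}$ can be synchronized by arbitrarily small gains if and only if $\chi_{\min}(A)\leq0$, and the synchronization can then be made exponential.
\end{theorem}

\begin{proof}
Let $q$ be the product of the characteristic polynomials of the $M_\Gamma$, $\Gamma\in\setS$. Its roots have real parts at most $-\vartheta$ for some $\vartheta>0$. Since $q(0)\neq0$, there are real $b_j$ such that $\sum_{j=1}^db_jM^j=I$ whenever $q(M)=0$. Take $T_*$ and $\delta$ from Theorem~\ref{thm:assign}.

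For a small real perturbation $B$ and $i=0,1,\ldots$, we can write
\[
\Phi_{A+B}((i+1)T_*,iT_*)=e^{\beta_i}\,\Phi_A((i+1)T_*,iT_*)\,e^{Y_i}
\]
with $Y_i\in\sln$ and $|\beta_i|+|Y_i|=O(\|B\|)$, uniformly in $i$. On the $i$th interval apply Theorem~\ref{thm:assign} with $\tau=\delta$ and $X_j=b_jY_i$. The transition matrix of \eqref{eqn:error} over that interval is $e^{-\beta_i}e^{\delta M_\Gamma}\otimes\Phi_{A+B}((i+1)T_*,iT_*)$. Hence
\[
\chi(\Gamma,L)\leq\chi(A+B)+O(\|B\|)-\delta\vartheta/T_*\,.
\]
There are arbitrarily small $B$ with $\chi(A+B)<\chi_{\min}(A)+\delta\vartheta/(2T_*)$, which proves the first assertion.

Conversely, if arbitrarily small gains synchronize the two-system array with $M_\Gamma=-1$, then $\chi(A-LC)\leq0$ for those gains. Thus $\chi_{\min}(A)\leq0$.
\end{proof}

\section{Domination and synchronizability}\label{sec:ergodic}

We now turn to coefficients generated by a flow, as they are in a variational equation.

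\begin{assumption}\label{assume:erg}
The flow $\phi_t$ is continuous on a compact metric space $Z$. It has an ergodic invariant probability measure $\mu$ of full support, and $Z$ is not a single periodic orbit or equilibrium. The matrices $A$ and $C$ are continuous functions on $Z$. For $w\in Z$ put $A_w(t):=A(\phi_tw)$ and $C_w(t):=C(\phi_tw)$. The pairs $(C_w,A_w)$ are uniformly observable with common constants.
\end{assumption}

This assumption holds throughout the section. Write $\Phi(t,w):=\Phi_{A_w}(t,0)$, and let $\chi_1\geq\cdots\geq\chi_n$ be its Lyapunov exponents. Thus $\chi(A_w)=\chi_1$ for almost every $w$.

\begin{definition}
An index $j<n$ is {\em dominated} if there are $K,\gamma>0$ such that
\begin{equation}\label{eqn:dom}
\sigma_{j+1}(\Phi(t,w))\leq Ke^{-\gamma t}\sigma_j(\Phi(t,w))\quad\text{for all }w\in Z,\ t\geq0\,.
\end{equation}
Let $k$ be the least dominated index, with $k=n$ if there is none. Define
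\[
\bar\chi:=(\chi_1+\cdots+\chi_k)/k\,.
\]
\end{definition}

By a theorem of Bochi and Gourmelon \cite{bochi09}, \eqref{eqn:dom} is equivalent to the existence of a {\em dominated splitting}. This is a continuous invariant splitting $E\oplus F$, with $\dim E=j$, such that $|\Phi(t,w)v|/|\Phi(t,w)u|$ decays uniformly exponentially for unit vectors $u\in E(w)$ and $v\in F(w)$. If $k=n$, then $\bar\chi=\frac1n\int\tr A\,d\mu$.

A {\em stationary gain} is a bounded Borel function $L:Z\to\Real^{n\times m}$, used as $L(\phi_tw)$. Those with $\|L\|\leq\ell$ form a complete metric space $\X_\ell$ under the $L^1(\mu)$ distance. For $\lambda\in\Complex$ let $S_j(L,\lambda)$ be the sum of the $j$ largest exponents of $A-\lambda LC$, with $S_0=0$. Then $\Lambda_L(\lambda):=S_1(L,\lambda)$ is the master stability function. Besides Oseledets' theorem \cite{arnold98}, we use the following standard results.
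\begin{itemize}
\item By the subadditive ergodic theorem,
\[
S_j(L,\lambda)=\inf_{t>0}\frac1t\int\log\big|\wedge^j\Phi_{(A-\lambda LC)_w}(t,0)\big|\,d\mu(w)\,.
\]
Each integral is continuous on $\X_\ell\times\Complex$, so $S_j$ is upper semicontinuous. In particular the continuity points of $S_j(\cdot,\lambda)$ are residual in $\X_\ell$.
\item The largest exponent of a bounded, block triangular, stationary system is the maximum of those of its diagonal blocks \cite{fk83}. Triangularizing $M_\Gamma$, we get for a stationary gain and almost every $w$
\begin{equation}\label{eqn:msf}
\chi(\Gamma,L)=\max\{\Lambda_L(\lambda):\lambda\text{ is an eigenvalue of }-M_\Gamma\}\,.
\end{equation}
\item For every $T_*>0$, an aperiodic ergodic flow has a measurable cross-section $\Sigma$ with return times in $[T_*,2T_*]$ \cite{rudolph76}. The return map $g$ is invertible, ergodic and aperiodic for the induced probability measure $\nu$. We call the orbit segment from $w\in\Sigma$ to $gw$ a {\em step}.
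\item A Borel relation between Polish spaces that has nonempty sections admits a universally measurable selection \cite[Thm.~18.1]{kechris95}. Transition matrices depend continuously on the gain in the $L^1$ norm. Hence, whenever a gain with a prescribed Borel property of the transition matrix exists on each of a measurable family of steps, it can be chosen measurably.
\end{itemize}

\subsection{A lower bound}

\begin{lemma}\label{lem:lower}
There are $\delta_0,c_2>0$ such that, for almost every $w$, all complex functions $B(t)$ with $\|B\|\leq\delta_0$ satisfy $\chi(A_w+B)\geq\bar\chi-c_2\|B\|$.
\end{lemma}

\begin{proof}
For $k=n$ this follows from Liouville's formula. Otherwise the index $1$ is dominated for $\wedge^k\Phi$, which therefore has a dominated splitting $\mathcal E\oplus\mathcal F$ with $\dim\mathcal E=1$. The growth rate on $\mathcal E$ is $k\bar\chi$ almost everywhere. Choose $t_0$ so that the norm of $\wedge^k\Phi(t_0,w)$ on $\mathcal F$ is at most half of its norm $b(w)$ on $\mathcal E$, for all $w$.

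Complexify the splitting. Its projections are bounded, $b$ is bounded away from zero, and the perturbation changes each time-$t_0$ map by $O(\|B\|)$. So the perturbed image $\xi'$ of a vector with $|\xi_{\mathcal F}|\leq|\xi_{\mathcal E}|$ satisfies
\[
|\xi'_{\mathcal E}|\geq\big(1-O(\|B\|)\big)\,b\,|\xi_{\mathcal E}|\,,\qquad|\xi'_{\mathcal F}|\leq\big(\tfrac12+O(\|B\|)\big)\,b\,|\xi_{\mathcal E}|\,.
\]
For small $\|B\|$ this cone is invariant. Iteration shows that $|\wedge^k\Phi_{A_w+B}(t,0)|$ grows at rate at least $k\bar\chi-O(\|B\|)$. The lemma follows because $|\wedge^kX|\leq|X|^k$.
\end{proof}

\subsection{Generic gains}

The next fact is the exchange of directions used in \cite{bochi05}. We include a proof that covers the complex case.

\begin{fact}\label{fact:exchange}
Let $\Field\in\{\Real,\Complex\}$ and $0<\epsilon<1$. There is $N=N(\epsilon)$ with the following property. Suppose invertible matrices $G_1,\ldots,G_N$ and unit vectors $u,v$ over $\Field$ satisfy $|G_N\cdots G_1u|\leq2|G_N\cdots G_1v|$. Then there are matrices $R_i$ with $|R_i-I|\leq\epsilon$ such that $R_NG_N\cdots R_1G_1R_0u$ is a multiple of $G_N\cdots G_1v$.
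\end{fact}

\begin{proof}
One factor $R_i$ can move a vector $x\neq0$ to any $x'$ with $|x'-x|\leq\epsilon|x|$. Let $u_i,v_i$ be the images of $u,v$ under $G_i\cdots G_1$, for $0\leq i\leq N$. If some $u_i$ is within $\epsilon|u_i|$ of the line $\Field v_i$, one such move suffices.

Otherwise $|u_i+\beta v_i|\geq\epsilon\beta|v_i|$ for all $i$ and $\beta>0$. Put $\beta_i:=\epsilon(1+\epsilon^2)^i$. We may move $u$ to $u+\beta_0v$, and then, for $0<i<N$, move $u_i+\beta_{i-1}v_i$ to $u_i+\beta_iv_i$. If $N$ is so large that $\epsilon(\beta_{N-1}-2)\geq2$, we may finally move $u_N+\beta_{N-1}v_N$ to $\beta_{N-1}v_N$.
\end{proof}

\begin{lemma}\label{lem:generic}
Fix $\ell>0$ and $\lambda\in\Complex\setminus\{0\}$. For a residual set of $L\in\X_\ell$, the $k$ largest exponents of $A-\lambda LC$ coincide. That is, $\Lambda_L(\lambda)=S_k(L,\lambda)/k$.
\end{lemma}

\begin{proof}
We omit $\lambda$ from $S_j$. Let $L$ be a continuity point of $S_1,\ldots,S_n$. Suppose that for some $j<k$ the gap $\Delta_j:=2S_j-S_{j-1}-S_{j+1}$ is positive at $L$. We will find $L',L''\in\X_\ell$, arbitrarily close to $L$, with
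\begin{equation}\label{eqn:jump}
S_j(L'')\leq S_j(L')-\Delta_j(L')/13\,.
\end{equation}
This contradicts continuity at $L$.

{\em Step 1: available perturbations.} If $\lambda$ is real, let $\Field=\Real$ and $q(z)=z+\lambda$. Otherwise let $\Field=\Complex$ and $q(z)=(z+\lambda)(z+\bar\lambda)$. In the second case $\lambda$ and $\lambda^2$ span $\Complex$ over $\Real$. Apply Theorem~\ref{thm:assign} with $M=-\lambda$ and $\tau=0$, and take a cross-section $(\Sigma,\nu,g)$ for the resulting $T_*$. Let $G_0(w)$ be the transition matrix of $A$ over the step starting at $w$. Superscripts will denote products over consecutive steps.

Every matrix over $\Field$ near $I$ is a scalar multiple of the exponential of a small traceless matrix. So, for every $R$ in a fixed neighborhood of $I$ and on every step, some gain bounded by $\ell$ makes the transition matrix of $A-\lambda LC$ a scalar multiple of $G_0(w)R$. Since $G_0^{\pm1}$ are bounded, the last factor $R_N$ in Fact~\ref{fact:exchange} can be conjugated into the preceding one. Hence, for a small enough $\epsilon$, the perturbations in that fact can be produced, up to scalars, by such gains on $N_1:=N(\epsilon)$ consecutive steps.

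{\em Step 2: segments without domination.} There are a multiple $N_0$ of $N_1$ and a set $W\subset\Sigma$ with $\nu(W)>0$ such that
\begin{equation}\label{eqn:witness}
\sigma_{j+1}(G_0^{N_0}(w))>2^{-N_0/N_1}\sigma_j(G_0^{N_0}(w))\,,\qquad w\in W\,.
\end{equation}
Indeed, a typical orbit segment consists of whole blocks of $N_1$ steps and two end pieces of bounded length. If no such $W$ existed, \eqref{eqn:dom} would hold almost everywhere, and then everywhere by continuity and full support. This is excluded by $j<k$.

Keeping $N_0$ fixed, we may shrink $W$ to have arbitrarily small positive measure. Let $L'$ be zero on the $N_0$ steps following each point of $W$, and equal to $L$ elsewhere. The gain $L''$ will differ from $L$ only on these steps too. Both are thus as close to $L$ as we wish, and we may assume $\Delta_j(L')>0$.

Let $G(w)$ be the transition matrix of $A-\lambda L'C$ over a step. Let $E\oplus F$ be its Oseledets splitting over $\Field$, where $E$ carries the $j$ largest exponents. For almost every $w\in W$, one of the $N_0/N_1$ blocks following $w$ starts at a point $w'$ where some unit vectors $u\in E(w')$ and $v\in F(w')$ satisfy $|G^{N_1}(w')u|\leq2|G^{N_1}(w')v|$. Otherwise multiplication over the blocks would give
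\[
\sigma_{j+1}(G^{N_0})\leq\max_{v\in F,\,|v|=1}|G^{N_0}v|\leq2^{-N_0/N_1}\min_{u\in E,\,|u|=1}|G^{N_0}u|\leq2^{-N_0/N_1}\sigma_j(G^{N_0})
\]
at $w$. This contradicts \eqref{eqn:witness}, because $G=G_0$ on these steps.

Apply Fact~\ref{fact:exchange} on that block, and use zero gain on the other blocks. We obtain a gain on the $N_0$ steps, bounded by $\ell$ and measurable in $w$, whose transition matrix has the form $G^{N_0}(w)J(w)$ with $J$ bounded and
\begin{equation}\label{eqn:meet}
J(w)E(w)\cap F(w)\neq\{0\}\,.
\end{equation}

{\em Step 3: loss of growth.} Let $\Theta$ and $\Delta$ be $S_j(L')$ and $\Delta_j(L')$ measured per step, that is, multiplied by the mean return time. Split $\wedge^j\Field^n$ into the invariant subspaces $\wedge^jE$ and $F\wedge(\wedge^{j-1}\Field^n)$, with projections $\pi_0$ and $\pi_1$. The largest exponents of $\wedge^jG$ on them are $\Theta$ and $\Theta-\Delta$. By \eqref{eqn:meet},
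\begin{equation}\label{eqn:kill}
\pi_0(w)\,(\wedge^jJ(w))\,\pi_0(w)=0\,.
\end{equation}
Given $\eta>0$, choose $Y\subset W$ of positive measure and a constant $K$ such that, for $w\in Y$, $i\geq0$ and $b\in\{0,1\}$,
\begin{equation}\label{eqn:pesin}
\big|(\wedge^jG^i(w))\,\pi_b(w)\,(\wedge^jJ(w))\big|\leq Ke^{(\Theta+\eta-b\Delta)i}\,.
\end{equation}

For $N\geq N_0$ choose a set $Y'\subset Y$, maximal modulo null sets, whose return times are all at least $N$. By aperiodicity and maximality, $Y\subset\bigcup_{|i|<N}g^iY'$ modulo a null set. By ergodicity, $\nu(\bigcup_{|i|<N}g^iY)\geq2/3$ for large $N$. Therefore
\[
\frac1{6N}\leq\nu(Y')\leq\frac1N\,.
\]
Define $L''$ by inserting into $L'$ the gain of Step~2 after each visit to $Y'$.

Let $w_1,w_2,\ldots$ be the successive visits of a typical orbit to $Y'$, with return times $r_1,r_2,\ldots\geq N$. Under $L''$, the transition matrix over $h$ returns is the ordered product of the matrices $G^{r_i}(w_i)J(w_i)$. Take the $j$th exterior power, insert $\pi_0+\pi_1$ to the left of each $\wedge^jJ(w_i)$, and expand into $2^h$ terms. By invariance and \eqref{eqn:kill}, a term with two consecutive factors $\pi_0$ vanishes. Every other term contains $\pi_1$ at least $\lfloor h/2\rfloor$ times. By \eqref{eqn:pesin} the norm of the product is at most
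\[
(2K)^h\exp\Big((\Theta+\eta)\sum_{i=1}^hr_i-\Delta N\lfloor h/2\rfloor\Big)\,.
\]
The ergodic theorem gives $h/\sum_{i\leq h}r_i\to\nu(Y')$. So the growth rate per step is at most
\[
\Theta+\eta+\frac{|\log(2K)|}N-\frac\Delta{12}\,.
\]
Taking first $\eta$ small and then $N$ large yields \eqref{eqn:jump}.
\end{proof}

\subsection{Synchronizability}

\begin{theorem}\label{thm:rate}
For every finite $\setS\subset\G_{>0}$ and every $\ell>0$ there is a continuous stationary gain with $\|L\|\leq\ell$ such that, for almost every $w$,
\[
\chi(\Gamma,L)<\bar\chi\quad\text{for all }\Gamma\in\setS\,.
\]
Conversely, for each $\Gamma\in\G_{>0}$ and almost every $w$, all sufficiently small gains, stationary or not, satisfy $\chi(\Gamma,L)\geq\bar\chi-O(\|L\|)$. Moreover $\chi_{\min}(A_w)=\bar\chi$ almost everywhere.
\end{theorem}

\begin{proof}
Let $\lambda$ range over the finitely many eigenvalues of the matrices $-M_\Gamma$, $\Gamma\in\setS$, and let $q$ be as in the proof of Theorem~\ref{thm:finite}. Apply Theorem~\ref{thm:assign} with $\tau=\delta$ and all $X_j=0$ on every step of a cross-section. This gives $L_0\in\X_\ell$ such that, over each step, the transition matrix of $A-\lambda L_0C$ is $e^{-\delta\lambda}$ times that of $A$. Since ${\rm Re}\,\lambda>0$, we have $S_k(L_0,\lambda)<k\bar\chi$.

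By upper semicontinuity these inequalities hold on a neighborhood of $L_0$. By Lemma~\ref{lem:generic} and Baire's theorem, that neighborhood contains a gain with $\Lambda_L(\lambda)<\bar\chi$ for all our $\lambda$. This too is an open condition, and continuous gains are dense in $\X_\ell$. The first assertion now follows from \eqref{eqn:msf}.

The converse follows from \eqref{eqn:mode} and Lemma~\ref{lem:lower}. That lemma also gives $\chi_{\min}(A_w)\geq\bar\chi$. The first assertion, with $M_\Gamma=-1$ and $\ell=1,\frac12,\frac13,\ldots$, gives the opposite inequality.
\end{proof}

\begin{theorem}\label{thm:countable}
Let $\setS\subset\G_{>0}$ be countable, for instance the set of all connected interconnections with rational entries, and let $\ell>0$.
\begin{itemize}
\item[(a)] If $\bar\chi\leq0$, then for almost every $w$ the pair $(C_w,A_w)$ is synchronizable with respect to $\setS$. The gain can be chosen so that $\|L\|\leq\ell$ and $|\ee(t)|=o(e^{\bar\chi t})$ for all $\Gamma\in\setS$.
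\item[(b)] If $\bar\chi>0$, then for almost every $w$ the pair is not synchronizable with respect to the set of undirected paths with unit weights.
\item[(c)] Suppose no index is dominated and $\int\tr A\,d\mu\leq0$. Then there is one stationary gain $L\in\X_\ell$ such that the set of $\Gamma\in\G_{>0}$ with $\chi(\Gamma,L)<\bar\chi$ almost everywhere contains $\setS$, and is open and dense among the connected interconnections of each size.
\end{itemize}
\end{theorem}

\begin{proof}
(a) Let $L_i$ be the gain of Theorem~\ref{thm:rate} for the first $i$ members of $\setS$. Choose $\delta_i>0$ so that their exponents are less than $\bar\chi-\delta_i$. Then the transition matrices of \eqref{eqn:error} for these members, over time $t$ from the point $w$, are bounded by $K_i(w)e^{(\bar\chi-\delta_i)t}$, with $K_i$ finite almost everywhere. Choose $\kappa_i$ with $\mu\{K_i\leq\kappa_i\}>0$.

Almost every orbit visits each of these sets at arbitrarily large times. For such an orbit we can choose $t_1<t_2<\cdots$, tending to infinity, with
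\[
K_i(\phi_{t_i}w)\leq\kappa_i\,,\qquad\kappa_{i+1}e^{-\delta_i(t_{i+1}-t_i)}\leq\tfrac12\,.
\]
Let $L(t):=L_i(\phi_tw)$ on $[t_i,t_{i+1})$, and $L(t):=0$ before $t_1$. For the $j$th member of $\setS$, $i\geq j$ and $t\in[t_i,t_{i+1})$, multiplying the bounds gives
\[
|\ee(t)|\leq\kappa_j\,2^{-(i-j)}e^{\bar\chi(t-t_j)}|\ee(t_j)|\,.
\]

(b) For the path on $p$ nodes, $-M_\Gamma$ has the eigenvalue $2-2\cos(\pi/p)$, which tends to zero. By \eqref{eqn:mode} and Lemma~\ref{lem:lower}, every gain has $\chi(\Gamma,L)>0$ for large $p$.

(c) Enlarge $\setS$ so that it contains all rational connected interconnections. The gains with $\int\tr(LC)\,d\mu>0$ form an open subset of $\X_\ell$, which contains the small positive multiples of $C^T$. Choose in it a gain that satisfies Lemma~\ref{lem:generic} for each of the countably many eigenvalues $\lambda$ of the matrices $-M_\Gamma$, $\Gamma\in\setS$. Since $k=n$, Liouville's formula gives for these $\lambda$
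\[
\Lambda_L(\lambda)=\bar\chi-\frac{{\rm Re}\,\lambda}n\int\tr(LC)\,d\mu<\bar\chi\,.
\]
The set $\{\lambda:\Lambda_L(\lambda)<\bar\chi\}$ is open by upper semicontinuity. The result follows from \eqref{eqn:msf} and continuity of eigenvalues.
\end{proof}

Here is an example with scalar output. Let $\phi_t$ be the unit-time suspension of a hyperbolic automorphism of the two-dimensional torus, with Lebesgue measure and suspension phase $\theta\in\Real/\mathbb Z$. Let $b$ be a continuous function with mean $2$ that vanishes on one periodic orbit. Take
\[
A={\rm diag}(b-1,\,-b-1)\,,\qquad C=[\cos2\pi\theta\ \ \sin2\pi\theta]\,.
\]
The output displays each coordinate once per unit time, so the grammian over a unit interval is positive definite, uniformly by compactness. On the periodic orbit $\Phi=e^{-t}I$, so no index is dominated. Hence $\chi_1=1$ and $\bar\chi=-1$. Uncoupled systems separate with exponent $1$. Yet a single gain, as small as we please, gives a synchronization exponent below $-1$ on an open and dense set of interconnections of every size. By Lemma~\ref{lem:nec}, that gain must fail for two systems on a set of coupling strengths of positive measure.

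\subsection{Chaotic oscillators}

Let $f$ and $h$ be smooth, and either independent of $t$ or periodic in $t$ with a common period. Consider
\begin{equation}\label{eqn:nonlinear}
\dot x_i=f(t,x_i)+L(t,x_i)\sum_{j\neq i}\gamma_{ij}\big(h(t,x_j)-h(t,x_i)\big)\,,
\end{equation}
where $L$ is likewise independent of $t$ or periodic. Let $\mu$ be an ergodic invariant measure of $\dot x=f(t,x)$ with compact support $Z$. In the periodic case the phase of the forcing is included in the state of the flow. Suppose that $A=D_xf$ and $C=D_xh$ satisfy Assumption~\ref{assume:erg}. Following \cite{pecora98}, call the synchronous motion {\em transversally stable} if all its Lyapunov exponents transverse to $x_1=\cdots=x_p$ are negative for $\mu$-almost every trajectory.

\begin{corollary}\label{cor:chaos}
If $\bar\chi\leq0$, then for every finite $\setS\subset\G_{>0}$ and every $\ell>0$ there is a smooth $L$ with $\|L\|\leq\ell$ that makes the synchronous motion of \eqref{eqn:nonlinear} transversally stable for all $\Gamma\in\setS$. If $\bar\chi>0$, there is $\ell_0>0$, independent of $\Gamma$ and $L$, such that transversal stability requires $|\lambda|\,\|L\|\geq\ell_0$ for every nonzero eigenvalue $\lambda$ of $\Gamma$.
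\end{corollary}

\begin{proof}
The sum in \eqref{eqn:nonlinear} vanishes on synchronous solutions. Hence derivatives of $L$ do not appear in the variational equation, whose transverse part is \eqref{eqn:error}. If $\bar\chi\leq0$, take the continuous gain of Theorem~\ref{thm:rate}, extend it from $Z$ with the same bound, and mollify. The strict inequalities survive by upper semicontinuity. The second assertion follows from \eqref{eqn:mode} and Lemma~\ref{lem:lower}.
\end{proof}

Consider, for instance, a periodically forced oscillator $\ddot y+b\dot y+V'(y)=F(t)$ with $b>0$ and output $y$, and a compactly supported ergodic measure with $\chi_1>0$. Observability is automatic, and $\chi_1+\chi_2=-b$. If $Z$ has a dominated splitting, then $\bar\chi=\chi_1>0$ and every coupling is subject to a threshold. If it has none, then $\bar\chi=-b/2$, and any connected array can be made transversally stable by an arbitrarily small gain. The second case occurs whenever $Z$ contains a homoclinic tangency of a saddle orbit, because the common tangent line would have to lie in both bundles of a dominated splitting.

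\section{Conclusion}

Two exponents govern synchronization under weak coupling. For uniformly detectable systems, the largest Lyapunov exponent decides whether one bounded gain can serve all connected interconnections. For uniformly observable systems, the minimal exponent decides whether prescribed interconnections can be synchronized by arbitrarily small gains. For chaotic oscillators, an unavoidable threshold is therefore caused by volume expansion on the top dominated bundle, and a positive Lyapunov exponent alone does not produce one.

The gain of Theorem~\ref{thm:all} is computed forward in time from the coefficients and a bound on the growth of solutions. The gains of Sections~\ref{sec:small} and~\ref{sec:ergodic} come from existence arguments. They use the spectra of the prescribed interconnections and the future of the coefficients, and Lemma~\ref{lem:nec} limits how robust they can be when $\chi(A)>0$. Corollary~\ref{cor:chaos} is local and gives no estimate of the basin of synchronization. We have not treated discrete time.

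\end{document}
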